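\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Nonanalytic spin-orbit dependence of the ground state of two-dimensional Rashba Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In mean-field theory, a weak Rashba coupling $\alpha$ lowers the chemical potential of a two-dimensional Fermi superfluid by $m\alpha^2$ and otherwise enters at order $\alpha^4$, with coefficients that are bounded throughout the BCS-BEC crossover. We derive the corresponding expansion of the full many-body problem in the BCS limit and find a different behavior. Spin fluctuations that travel around triangles acquire an SU(2) phase. They add $\lambda^3m^3v_F|\alpha|^3F(|\alpha|k_F/\Delta)$ to the energy density, where $\lambda$ is the dimensionless attraction, $\Delta$ is the gap, and $F$ is an explicit positive function. When the spin-orbit splitting exceeds the gap, this term is cubic in $|\alpha|$, and we obtain its coefficient in closed form. In the opposite case it is quartic, with a coefficient that diverges in the BCS limit. It supplies the leading correction to the $m\alpha^2$ shift and, for splittings up to the gap, the leading change of the order parameter. We also evaluate the regular quartic term through second order in $\lambda$.
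\end{abstract}

\maketitle

\section{Introduction}

Laser fields can give cold atoms a synthetic spin-orbit coupling (SOC) \cite{Exp}, and a two-dimensional (2D) Fermi gas can be tuned from a BCS superfluid to a Bose-Einstein condensate (BEC) of dimers \cite{Randeria}. Chen, Gong, and Zhang \cite{CGZ} combined the two. They expanded the mean-field ground state in $\eta=m\alpha^2/2$, where $\alpha$ is the Rashba coupling. Apart from a shift $-m\alpha^2$ of the chemical potential, they found
\begin{equation}
\delta\mu=\frac{4E_b\eta^2}{3(E_b+2E_F)^2},\qquad
\frac{\delta\Delta}{\Delta}=\frac{4\eta^2}{3(E_b+2E_F)^2}.
\label{MF}
\end{equation}
Here $E_b$ is the two-body binding energy and $E_F$ is the Fermi energy, both without SOC.

He and Huang \cite{HH} then reduced the mean-field problem at arbitrary $\alpha$ to elliptic integrals. Later work treated collective modes \cite{HH2} and induced interactions \cite{Lee}. Quantum Monte Carlo calculations found a correlation energy that depends only weakly on $\alpha$ \cite{Shi}. These studies did not determine its analytic form at small $\alpha$.

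More is known for normal electron liquids. Tokatly \cite{Tokatly} identified the $\alpha^4$ term as the Landau diamagnetism of an SU(2) gauge field. Chesi and Giuliani \cite{CG} showed that interactions leave the $\alpha^2$ term unchanged to all orders, and found an $\alpha^4\ln\alpha$ exchange energy for Coulomb forces. \.Zak, Maslov, and Loss \cite{Zak} looked for nonanalytic terms. In their second-order thermodynamic potential, those that depend on $\alpha$ cancel at zero Zeeman field.

We show that a nonanalytic term survives at third order. Let $\lambda=2/\ln(2E_F/E_b)$ and $\nu=\alpha k_F/\Delta$, with $\alpha\geq0$. Our main results, for $\lambda\to0$ and $\alpha/v_F\to0$, are these.

1) At fixed density $n$, the energy density is $\cE(\alpha)=\cE(0)-nm\alpha^2+\delta\cE$, where
\begin{align}
\delta\cE={}&\frac{m^3\alpha^4}{6\pi}\Big[1-\frac{\lambda^2}{4}+o(\lambda^2)\Big]\nonumber\\
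&+\lambda^3m^3v_F\alpha^3F(\nu)\,[1+o(1)]
\label{main}
\end{align}
and $F>0$ is given by Eq.~(\ref{E3}). Mean-field theory gives only $m^3\alpha^4/6\pi$.

2) For $\nu\gg1$ the second line is cubic in $\alpha$, with
\begin{equation}
F(\infty)=\frac{1}{\pi^2}\Big(24\mathsf G-\pi\ln2+\frac{11\pi}{12}-\frac{68}{3}\Big),
\label{Finf}
\end{equation}
or about $1.90\times10^{-3}$. Here $\mathsf G$ is Catalan's constant.

3) For $\nu\ll1$ it is quartic and exceeds the mean-field term by a factor of order $\lambda^3(E_F/E_b)^{1/2}$. The quantities $\delta\mu$ and $\delta\Delta/\Delta$ exceed Eq.~(\ref{MF}) by factors of order $\lambda^3(E_F/E_b)^{3/2}$. The quartic law for $\mu$ ends at $\eta\sim E_b$, far below the scale $E_F$ suggested by Eq.~(\ref{MF}).

The mechanism has an Abelian precedent. Aslamazov and Larkin \cite{AL} and von Oppen, Ullmo, and Baranger \cite{vO} found an enhanced orbital magnetism of clean metals from the Cooper channel. It starts at third order because a polygon needs three vertices to enclose flux. We borrow this observation and the semiclassical counting of Refs.~\cite{vO,Ullmo}. In our problem the Cooper channel is neutral, the flux is non-Abelian, and the ground state is paired.

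The results are asymptotic statements of renormalized perturbation theory. We evaluate the leading diagrams explicitly and estimate the others by power counting. We do not give mathematical bounds on the remainder of the series.

Section II defines the model. Section III identifies the diagrams that depend on $\alpha$. Section IV evaluates them and obtains the ground state properties. Section V discusses the BEC side and the size of the effect.

\section{The model}

We set $\hbar=1$ and consider the uniform gas of Ref.~\cite{CGZ},
\begin{align}
H&=\int d^2r\,\big[\psi^\dagger(h-\mu)\psi+g\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow\big],\\
h&=\frac{k^2}{2m}+\alpha(k_y\sigma_x-k_x\sigma_y),
\end{align}
with $1/g=-\int d^2k\,(2\pi)^{-2}(k^2/m+E_b)^{-1}$. We write $n=k_F^2/2\pi$, $v_F=k_F/m$, $N_0=m/2\pi$, and $k_0=m\alpha$.

Completing the square gives
\begin{equation}
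h=\frac{(\mathbf k+\mathbf A)^2}{2m}-m\alpha^2,\qquad \mathbf A=k_0(-\sigma_y,\sigma_x).
\end{equation}
We absorb the constant in $\bar\mu=\mu+m\alpha^2$. To first order in $\delta\cE$, the change $\delta\cE$ at fixed $n$ equals the change of the grand potential density $\Omega$ at fixed $\bar\mu$.

In the BCS limit the scattering amplitude at the Fermi surface is $g_R=-\lambda/N_0$. The gap without SOC is $\Delta=\sqrt{2E_bE_F}/\ee$, where the factor $1/\ee$ comes from induced interactions \cite{PBS}. With the coherence length $\xi=v_F/\Delta$,
\begin{equation}
\nu=k_0\xi=\ee\sqrt{2\eta/E_b}.
\label{nu}
\end{equation}
Thus $\nu$ does not depend on the density.

\section{Spin-orbit dependence of the diagrams}

\subsection{Green function}

For a unit vector $\mathbf n$ let $\sigma_{\mathbf n}=n_y\sigma_x-n_x\sigma_y$. Parallel transport along $\br=r\mathbf n$ is
\begin{equation}
U(\br)=\ee^{-i\mathbf A\cdot\br}=\ee^{-ik_0r\sigma_{\mathbf n}}.
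\end{equation}
We need two expansions of the propagators about this factor.

The first applies at short distances. Start from $\ee^{-\beta h}=\ee^{-\beta k^2/2m}(\cosh\beta\alpha k-\sigma_{\hat{\mathbf k}}\sinh\beta\alpha k)$ and Fourier transform its Taylor series in $\alpha$. With $K_\beta$ the free heat kernel, the result is
\begin{align}
\ee^{-\beta(h+m\alpha^2)}(\br)={}&U(\br)K_\beta(r)\Big[1+\frac{ik_0^3r\beta}{3m}\sigma_{\mathbf n}\nonumber\\
&-\frac{k_0^4}{6m^2}(\beta^2+mr^2\beta)+O(k_0^5)\Big].
\label{heat}
\end{align}
The trace of a product of $U$'s around a closed polygon is $2-O(k_0^4)$. Hence no diagram has an $\alpha^2$ term at fixed $\bar\mu$, in agreement with Ref.~\cite{CG}.

The second holds at fixed $k_0r$. Let $G=(z-h-m\alpha^2)^{-1}$ with $z=k^2/2m$ and $\mathrm{Im}\,k>0$. Put $p=\sqrt{k^2-k_0^2}$ and $k_\pm=p\pm k_0$. Partial fractions give
\begin{equation}
G(\br)=-\frac{im}{4p}\sum_\pm k_\pm\big[H_0^{(1)}(k_\pm r)\mp i\sigma_{\mathbf n}H_1^{(1)}(k_\pm r)\big].
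\end{equation}
Expanding the Hankel functions at large $|k|r$, we find
\begin{align}
G&=UG_0\Big[1+\frac{k_0}{k}\sigma_{\mathbf n}\varphi(k_0r\sigma_{\mathbf n})+O(k^{-2})\Big],\label{eik}\\
\varphi(t)&=\frac{i(1-\ee^{2it})}{4t}-\frac{1+it}{2},\nonumber
\end{align}
where $G_0$ is the resolvent at $\alpha=0$.

In the basis $(\psi_\uparrow,\psi_\downarrow,\psi_\downarrow^\dagger,-\psi_\uparrow^\dagger)$ the Bogoliubov-de Gennes operator is $(h-\mu)\tau_z+\Delta\tau_x$. Its Green function is a spin-independent linear combination of the resolvents at $z=\bar\mu\pm i\sqrt{\omega^2+\Delta^2}$. These are an outgoing and an incoming wave, with $k\simeq\pm k_F$. Normal and anomalous lines therefore carry the same factor $U$.

\subsection{Leading diagrams}

Vertex separations of order $1/k_F$ give a regular term $m^3\alpha^4$ times a series in $\lambda$. Now consider configurations in which the vertices form $V$ groups at mutual distances of order $\ell$, with $1/k_F\ll\ell\lesssim\xi$. Longer lines decay exponentially.

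A line between groups has size $k_F^{1/2}\ell^{-3/2}$ and phase $\ee^{\pm ik_Fr}$. Groups with two legs renormalize the lines. A group with four legs is a scattering amplitude, equal to $1/N_0$ times a dimensionless coupling. Groups with more legs cost powers of $1/k_F\ell$.

With four legs per group there are $2V$ lines and $V-1$ space-time integrations, each of volume $\ell^3/v_F$. The integrand therefore contributes $v_F/\ell^3$ times the couplings, before oscillations are taken into account.

The phases cancel identically only if each pair of groups is joined by equally many outgoing and incoming waves. With four legs per group, the only such connected graphs are rings of double lines. All other terms oscillate. For $V=2$ they have no stationary point, and for $V\geq3$ stationary phase reduces them by at least $(k_F\ell)^{-1/2}$.

A double line carries $U\otimes U=1\oplus R$, where $R$ is the rotation matrix associated with $U$. The vertices conserve spin, so each ring is a singlet or a triplet ring. Four observations then select the leading term.

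(i) Singlet rings do not contain $R$. They include the density fluctuations, the whole $s$-wave Cooper ladder, and the phonon. These rings are independent of $\alpha$ at order $v_F/\ell^3$, although the Cooper coupling grows to order one at $\ell\sim\xi$.

(ii) A triplet ring contains $\mathrm{Tr}\prod_iR(\br_i)$. For $V=2$ this equals $3$, since $R(\br)R(-\br)=1$. This is the second-order cancellation of Ref.~\cite{Zak}.

(iii) The triplet coupling is $\lambda$ in the spin-density channel, with corrections of order $\lambda^2$. Cooper logarithms enter it through the crossed ladder, $\lambda-\lambda^2\ln|\cos(\theta/2)|+\cdots$, where $\theta$ is the angle between the momenta. These logarithms are integrable. The triplet pairing amplitude is $O(\lambda^2)$ and stays so under its own ladder, because $\lambda^2\ln k_F\xi=O(\lambda)$.

(iv) The correction $\varphi$ in Eq.~(\ref{eik}) has opposite signs on the outgoing and incoming members of a double line. It is odd under exchange of their spins, so it only converts singlets to triplets and back. A single insertion has zero trace around a ring. The next order contributes $(v_F/\ell^3)(k_0\ell)^4/(k_F\ell)^2=m^3\alpha^4/k_F\ell$ times the couplings. This is dominated by short distances and belongs to the regular term.

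The leading long-distance term is thus the spin-density ring with three vertices. Section IV shows that it comes from $\ell\sim\ell_*=\min(1/k_0,\xi)$. Longer triplet rings and vertex corrections are smaller by $\lambda$, and the oscillating diagrams by a power of $k_F\ell_*$. Growth of the Cooper coupling cannot offset this power, because it sets in only when $k_F\ell$ is exponentially large in $1/\lambda$.

\section{Ground state properties}

\subsection{The regular term}

Pairing changes this term only by powers of $\Delta/E_F$, so we use the normal state. In this subsection $\mu$ stands for $\bar\mu$. Each line is a superposition of the kernels (\ref{heat}) multiplied by $\ee^{\beta\mu}$, and $\beta$ acts as $\partial_\mu$.

At zeroth order, setting $r=0$ gives $-(k_0^4/6m^2)\partial_\mu^2\Omega=m^3\alpha^4/6\pi$. The first-order energy $gn^2/4$, which contains the counterterm, does not depend on $\alpha$.

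The second-order energy is
\begin{equation}
\cE_2=-\frac{g_R^2}{2}\int d^2r\,d\tau\,\det G(\br,\tau)\det G(-\br,-\tau),
\end{equation}
with determinants over spin. Here $U$ drops out, and the traceless term in Eq.~(\ref{heat}) enters only at order $k_0^6$. Hence $\cE_2=-(g_R^2/2)\int d^2q\,d\omega\,(2\pi)^{-3}\chi^2$, where $\chi$ is the bubble made from the scalar parts.

Let $\epsilon=q^2/2m$. The Fourier transform of $K_{\beta_1}K_{\beta_2}$ is proportional to $\exp[-\epsilon\beta_1\beta_2/(\beta_1+\beta_2)]$. We may therefore replace $\beta_1+\beta_2$ by $\partial_\mu$, $\beta_1\beta_2$ by $-\partial_\mu\partial_\epsilon$, and $mr^2$ by $-2\partial_\epsilon\epsilon\partial_\epsilon$. This gives
\begin{equation}
\delta\chi=-\frac{k_0^4}{6m^2}\,\partial_\mu(\partial_\mu+2\partial_\epsilon-2\partial_\epsilon\epsilon\partial_\epsilon)\chi.
\end{equation}
The Lindhard function is $\chi=N_0y$, where $y=1-\mathrm{Re}\,W/\epsilon$ and $W^2=(\epsilon+i\omega)^2-4\epsilon\mu$. One integration by parts at fixed $\omega$ yields
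\begin{align}
\delta\cE_2&=\frac{m^3\alpha^4}{6\pi}\,\frac{\lambda^2}{2\pi}(I_1+I_2),\\
I_1&=\int_0^\infty\! d\omega\int_0^\infty\! d\epsilon\;2y\,\mathrm{Re}\frac{4\mu-2i\omega}{W^3},\nonumber\\
I_2&=\partial_\mu\int_0^\infty\! d\omega\int_0^\infty\! d\epsilon\;\epsilon(\partial_\epsilon y)^2.\nonumber
\end{align}
The last double integral is linear in $\mu$ by scaling.

Set $\mu=1$ and $(\epsilon+i\omega)/2\sqrt\epsilon=\cosh(a+ib)$, with $a>0$ and $0<b<\pi/2$. Write $T=\tanh a$ and $X+iY=\sinh(a+ib)$. Then $y=1-T$ and $d\epsilon\,d\omega=8\epsilon(X^2+Y^2)\,da\,db$, so
\begin{align}
I_1&=\int\! da\,db\,T(1-T)\frac{4(X^2-3Y^2)-8Y^2(3X^2-Y^2)}{(X^2+Y^2)^2}\nonumber\\
&=\pi\int_0^1\! dT\Big[2T-2+\frac{4T}{(1+T)^2}-\frac{8T^2}{(1+T)^3}\Big],\nonumber\\
I_2&=\int\! da\,db\,\frac{2T^2\cos^22b}{X^2+Y^2}=\pi\int_0^1\! dT\,\frac{T(1+T^2)}{(1+T)^2}.\nonumber
\end{align}
Thus $I_1=\pi(2-4\ln2)$ and $I_2=\pi(4\ln2-5/2)$. Their sum is $-\pi/2$, which gives the first line of Eq.~(\ref{main}).

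At this order the same integral governs the ordinary Landau susceptibility. For that quantity Mayrhofer and Chubukov \cite{MC} obtained a coefficient $1/4$ numerically, but they report an enhancement where we find a reduction. We have not traced the origin of this difference. The third-order results below do not depend on it.

\subsection{The triangle term}

Let $\chi$ now be the BCS spin bubble without SOC,
\begin{equation}
\chi(q,\omega)=\int\!\frac{d^2k}{(2\pi)^2}\,\frac{EE'-\zeta\zeta'-\Delta^2}{2EE'}\,\frac{E+E'}{\omega^2+(E+E')^2}.
\end{equation}
Here $\zeta=k^2/2m-\bar\mu$, $E=\sqrt{\zeta^2+\Delta^2}$, and primes refer to $\mathbf k+\mathbf q$.

For $q\ll k_F$ we have $\zeta'-\zeta=\mathbf v_F\cdot\mathbf q\equiv u$. Put $\zeta=\Delta\sinh(\vartheta-\phi)$, $\zeta'=\Delta\sinh(\vartheta+\phi)$, and $M=2\Delta\cosh\vartheta$. Then
\begin{gather*}
(E+E')^2=u^2+M^2,\\
EE'-\zeta\zeta'-\Delta^2=2\Delta^2u^2/M^2,
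\end{gather*}
and $d\zeta/EE'=2d\vartheta/(E+E')$ at fixed $u$. With $t=\tanh\vartheta$, the $\zeta$ integral becomes $\int_0^1dt\,u^2/(u^2+\omega^2+M^2)$. Averaging over directions gives $\chi=N_0(1-P)$, where
\begin{gather}
P(q,\omega)=\int_0^1\!\frac{\kappa\,dt}{\sqrt{\kappa^2+q^2}},\quad
P(r,\omega)=\int_0^1\! dt\,\frac{\kappa\,\ee^{-\kappa r}}{2\pi r},\nonumber\\
v_F^2\kappa^2=\omega^2+\frac{4\Delta^2}{1-t^2}.
\label{P}
\end{gather}

The spin rings sum to $\frac12\mathrm{Tr}\ln(1-g_R\chi R)$, whose cubic term is $\frac16|g_R|^3\,\mathrm{Tr}(\chi R)^3$. For a triangle with $\br_1+\br_2+\br_3=0$, define
\[
w=\tfrac12\mathrm{tr}\,[U(\br_1)U(\br_2)U(\br_3)].
\]
Then $\mathrm{Tr}\prod_iR(\br_i)-3=-4(1-w^2)$. The constant in $1-P$ is a delta function in space. It collapses the triangle and gives $w=1$. What remains is
\begin{align}
\delta\cE_3&=\frac{2\lambda^3}{3}\int\!\frac{d\omega}{2\pi}\int\! d^2r_1d^2r_2\,(1-w^2)\prod_{i=1}^3P(r_i,\omega)\nonumber\\
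&\equiv\lambda^3v_Fk_0^3F(\nu).
\label{E3}
\end{align}
Since $P(r,\omega)>0$ and $|w|\leq1$, the function $F$ is positive.

The factor $w$ has a simple form. Let $A_i$ be the angle opposite side $r_i$, and let $c_i=\cos k_0r_i$ and $s_i=\sin k_0r_i$. A product of three in-plane Pauli matrices is traceless, so
\[
w=c_1c_2c_3+(c_1s_2s_3\cos A_1+\text{cyclic}).
\]
Introduce the semiperimeter $s$, the variables $x_i=s-r_i$ and $x_4=-s$, the area $S=\sqrt{sx_1x_2x_3}$, and $D=r_1r_2r_3$. The triangle identities
\begin{gather*}
\cos A_1+\cos A_2+\cos A_3-1=4x_1x_2x_3/D,\\
1-\cos A_1+\cos A_2+\cos A_3=4sx_2x_3/D
\end{gather*}
then give
\begin{equation}
w=\frac{S^2}{D}\sum_{j=1}^4\frac{\cos2k_0x_j}{x_j}=1-2k_0^4S^2+\cdots.
\label{w}
\end{equation}

\subsubsection{Splitting above the gap}

For $\nu\to\infty$ we have $\kappa=|\omega|/v_F$, and $\int(d\omega/2\pi)\prod_iP=3v_F/(64\pi^4Ds^4)$. Also $d^2r_1d^2r_2=4\pi D\,dx_1dx_2dx_3/S$ after integrating over orientations. Hence
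\begin{equation}
\delta\cE_3=\frac{\lambda^3v_F}{8\pi^3}\int_{x_i>0}\! dx_1dx_2dx_3\,\frac{1-w^2}{Ss^4}.
\end{equation}
This converges at both small and large $s$ and is dominated by $s\sim1/k_0$.

Rescale $x_j\to sx_j$, so that $x_1+x_2+x_3=1$, $x_4=-1$, and $D=\prod_{i\leq3}(1-x_i)$. The measure $dx_1dx_2dx_3/S$ becomes $ds\,dx_1dx_2/\sqrt{x_1x_2x_3}$. By Eq.~(\ref{w}), $1-w^2$ is a sum of cosines whose Taylor terms of order $s^0$ and $s^2$ cancel. We can therefore apply
\[
\int_0^\infty\frac{ds}{s^4}\Big(\cos bs-1+\frac{b^2s^2}{2}\Big)=\frac{\pi|b|^3}{12}
\]
to each cosine:
\begin{align}
\int_0^\infty\! ds\,\frac{1-w^2}{s^4}={}&-\frac{\pi k_0^3}{3}\Big(\frac{x_1x_2x_3}{D}\Big)^2\nonumber\\
&\times\sum_{i,j=1}^4\frac{|x_i+x_j|^3+|x_i-x_j|^3}{x_ix_j}.\nonumber
\end{align}
For $x_1\geq x_2\geq x_3$ the sum equals $-4Q/x_1x_2x_3$, with
\[
Q=(2x_1^2+x_2x_3)(x_2+x_3)^2+x_1x_3(x_2-x_3)^2.
\]
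The six orderings contribute equally. Thus $F(\infty)=J/\pi^2$, where
\begin{equation}
J=\int_{x_1\geq x_2\geq x_3\geq0}\! dx_1dx_2\,\sqrt{x_1x_2x_3}\,\frac{Q}{D^2}.
\label{J}
\end{equation}
The Appendix evaluates $J$ and gives Eq.~(\ref{Finf}).

\subsubsection{Splitting below the gap}

For $\nu\to0$ the sides are limited by $\xi$, and $1-w^2\simeq k_0^4(\br_1\times\br_2)^2$. In momentum space the cross product becomes a Hessian determinant. With primes denoting $\partial_q$,
\begin{align}
&\int d^2r_1d^2r_2\,(\br_1\times\br_2)^2\prod_iP(r_i,\omega)\nonumber\\
&\quad=\int\!\frac{d^2q}{(2\pi)^2}\frac{2PP'P''}{q}=\frac1{2\pi}\int_0^\infty\! dq\,(-P')^3.\nonumber
\end{align}
Therefore
\begin{align}
F(\nu)&\simeq\frac{\gamma\nu}{105\pi},\label{F0}\\
\gamma&=\frac{35}{2\pi}\int_{-\infty}^\infty\! d\omega\int_0^\infty\! dq\Big[\int_0^1\!\frac{\kappa q\,dt}{(\kappa^2+q^2)^{3/2}}\Big]^3,\nonumber
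\end{align}
where $\kappa$ is given by Eq.~(\ref{P}) with $v_F=\Delta=1$.

If $\kappa^2=\omega^2+M^2$ with a single $M$, the integral defining $\gamma$ equals $1/M$. Jensen's inequality then gives $\gamma\leq\frac12\int_0^1\sqrt{1-t^2}\,dt$. Since $\kappa^3/(\kappa^2+q^2)^{3/2}$ increases with $\kappa$, the inner integrand is at least $1-t^2$ times its value at $t=0$. Hence
\begin{equation}
4/27\leq\gamma\leq\pi/8.
\end{equation}

\subsection{Analytic results}

\subsubsection{Chemical potential}

We differentiate with respect to $n$ at fixed $E_b$. The parameter $\nu$ is constant, $v_F\propto\sqrt n$, and $d\lambda/d\ln n=-\lambda^2/2$. The triangle thus contributes $\delta\cE_3/2n$ at leading order.

The quartic regular term depends on $n$ only through $\lambda$ and is smaller by a factor $\alpha/v_F$. By (iv), its next correction is of order $\lambda^2m^3\alpha^5/v_F$, which is negligible for $\alpha/v_F\lesssim\lambda$. In this range
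\begin{equation}
\mu\simeq\mu(\alpha=0)-m\alpha^2+\pi\lambda^3F(\nu)\frac{m\alpha^3}{v_F}.
\label{mu}
\end{equation}
The last term is cubic for $\eta\gg E_b$. For $\eta\ll E_b$ it equals $4\gamma\lambda^3\eta^2/105\Delta$. Equation (\ref{MF}) gives $E_b\eta^2/3E_F^2$, which is exponentially smaller in $1/\lambda$ in both regimes.

\subsubsection{Superfluid order parameter}

As in Ref.~\cite{CGZ}, the order parameter is $|g\langle\psi_\downarrow\psi_\uparrow\rangle|$. Add a source $-j(\psi_\downarrow\psi_\uparrow+\mathrm{H.c.})$, so that $-\partial_j\Omega=2\Delta/|g|$ at $j=0$. The curvature of the BCS potential in $\Delta$ is $2N_0$, which gives $d\Delta/dj=1/N_0|g|$.

The triangle depends on $j$ through $\Delta$. It therefore changes the order parameter by the fraction $-\partial_\Delta\delta\cE_3/2N_0\Delta$. For $\nu\lesssim1$ this derivative is dominated by $\ell\sim\xi$, and the estimates of Sec.~III apply to it unchanged. We obtain
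\begin{equation}
\frac{\delta\Delta}{\Delta}\simeq\frac{\pi\lambda^3\Delta}{2E_F}\nu^4F'(\nu)
\;\xrightarrow{\nu\ll1}\;\frac{8\gamma\lambda^3E_F}{105\Delta^3}\eta^2.
\end{equation}
Weak SOC thus increases the order parameter. For $\nu\ll1$ the increase is $(8\gamma/35)(\lambda E_F/\Delta)^3$ times the mean-field value $\eta^2/3E_F^2$.

\subsubsection{Ground-state energy}

Adding the regular and triangle terms gives Eq.~(\ref{main}). For $\eta\ll E_b$ it reads
\begin{equation}
\frac{\delta\cE}{n}\simeq\frac{2\eta^2}{3E_F}\Big[1-\frac{\lambda^2}{4}+\frac{4\gamma}{35}\frac{\lambda^3E_F}{\Delta}\Big].
\end{equation}
Since $E_F/\Delta=\frac12\ee^{1+1/\lambda}$, the coefficient of $\alpha^4$ diverges as $\lambda\to0$. The limits $\alpha\to0$ and $E_b\to0$ of $\delta\cE/\alpha^4$ therefore do not commute.

The energy per atom of Ref.~\cite{CGZ} is $\Omega/n=\cE/n-\mu$. It changes by $(2\eta^2/3E_F)(1-\lambda^2/4)$ plus the last term of Eq.~(\ref{mu}).

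\section{Discussion and Conclusion}

Known results show that there is no such enhancement on the BEC side. Expanding the two-body solution of Ref.~\cite{HH} gives a binding energy $E_b+4\eta-8\eta^2/3E_b$ and a dimer mass with $2m/m_B=1-8\eta^2/3E_b^2$. The dimers have the interaction energy of a dilute 2D Bose gas, $\pi n^2/[2m_B\ln(E_b/E_F)]$, to leading logarithmic order \cite{Schick,PBS}. Together these give
\begin{equation}
\frac{\delta\cE}{n}\simeq\frac{4\eta^2}{3E_b}\Big[1-\frac{E_F}{2E_b\ln(E_b/E_F)}\Big].
\end{equation}
Mean-field theory reproduces the prefactor but has $2E_F/E_b$ as the density correction. Neither expansion covers $E_b\sim E_F$.

The triangle term is numerically small, consistent with the weak SOC dependence seen in Ref.~\cite{Shi}. In the energy it exceeds the quartic term only when $\alpha/v_F<6\pi F(\nu)\lambda^3$, which requires $1/\lambda\gtrsim10$. It matters much sooner for the chemical potential and the order parameter, because the free-gas quartic energy depends on neither $n$ nor $\Delta$.

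The calculation also applies to a normal gas with weak short-range repulsion, on setting $\Delta=0$ and $\lambda=-N_0g_R<0$. The cubic term then lowers the energy. The equilibrium spin current is proportional to $\partial_\alpha\delta\cE$, so it scales as $\alpha|\alpha|$, whereas the free-gas current scales as $\alpha^3$ \cite{Tokatly}.

In conclusion, the shift $-m\alpha^2$ survives beyond mean-field theory, but in the BCS limit the next term is set by spin fluctuations. It is quartic with a divergent coefficient for $\eta\ll E_b$, and cubic with the coefficient (\ref{Finf}) for $E_b\ll\eta\ll E_F$. Theories that keep only singlet pair and density fluctuations do not contain it.

\appendix
\section{Evaluation of $J$}

In this appendix $s=\sin a$, $c=\cos a$, $t=\tan a$, and $u=s+\cos b$. The angles are $a=A_1/2\in(0,\pi/6)$ and $b=(A_3-A_2)/2\in(0,\pi/2-3a)$. Then
\[
x_1=1-\frac{2s}{u},\qquad x_{2,3}=\frac{s\pm t\sin b}{u}.
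\]
Also $\sqrt{x_1x_2x_3}=tx_1$, $D=2tx_1/cu$, and $dx_1dx_2=D\,da\,db$. The integrand of Eq.~(\ref{J}) becomes $cuQ/2=s^2(B_1+B_2)$, where
\begin{align*}
B_1={}&-2t+\frac{4c+30s^2/c^3}{u}\\
&+\partial_b\Big[\frac{6s^2\sin b}{cu^2}-\frac{(14t+30t^3)\sin b}{u}\Big],\\
B_2={}&-\frac{2s}{c^2}\Big(1-\frac{2s}{u}\Big)\frac{\sin^3b}{u^2}.
\end{align*}
At the upper limit of $b$ we have $u=4sc^2$ and $\sin b=c(1-4s^2)$. Moreover $\int db/u=-\ln(2s)/c$, and $B_2\,db$ is rational in $u$. It follows that $J=\sum_{i=1}^7\int_0^{\pi/6}f_i\,da$, with
\begin{align*}
f_1&=-2s^2t(\pi/2-3a),\\
f_2&=-t^2(1-4s^2)(25+57t^2)/8,\\
f_3&=-(4s^2+30t^4)\ln2s,\\
f_4&=8s^2t^2\ln[4s(1-s)],\\
f_5&=2s^3(3s+2)/(1+s)^2,\\
f_6&=-8s^4,\\
f_7&=t^2(20s^2-3)/8c^2.
\end{align*}

Let $K=\mathrm{Cl}_2(\pi/3)$, where $\mathrm{Cl}_2$ is the Clausen function. Over $(0,\pi/6)$, the integrals of $\ln2s$, $\ln2c$, and $\ln[2(1-s)]$ are $-K/2$, $K/3$, and $2K-2\mathsf G$. Integration by parts leaves only these and elementary integrals:
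\begin{align*}
\textstyle\int f_1&=2K-\pi\ln2+\pi/4-3\sqrt3/8,\\
\textstyle\int f_2&=97\pi/12-353\sqrt3/24,\\
\textstyle\int f_3&=16K-41\pi/6+37\sqrt3/12,\\
\textstyle\int f_4&=24\mathsf G-18K-8\pi/3-4+5\sqrt3,\\
\textstyle\int f_5&=13\pi/6-56/3+743\sqrt3/108,\\
\textstyle\int f_6&=-\pi/2+7\sqrt3/8,\\
\textstyle\int f_7&=5\pi/12-163\sqrt3/216.
\end{align*}
The terms containing $K$ and $\sqrt3$ cancel, and
\[
J=24\mathsf G-\pi\ln2+\frac{11\pi}{12}-\frac{68}{3}\approx0.0187.
\]

\end{document}
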